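\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\newcommand\En{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\one{\mathbf{1}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\DeclareMathOperator\var{var}
\DeclareMathOperator\sgn{sgn}

\title{Permanent disagreement in the Deffuant model\\ beyond the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Deffuant model, neighbors meet at random and move their opinions towards
each other, provided these differ by at most $\theta$. For i.i.d.\ uniform
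opinions on $[0,1]$, consensus is expected to break down at $\theta=\frac12$ on
a wide range of graphs. Among infinite transitive graphs, however, a phase of
disagreement has only been established on $\Z$. We prove that there is such a
phase on every regular tree of sufficiently large degree $k$, and that the
critical value differs from $\frac12$ by less than any fixed power of $1/k$.
On $\Z^d$ we obtain a weaker statement, valid in every dimension and for every
$\theta<\frac12$: the time an opinion needs to settle near $\frac12$ has
infinite $d$th moment.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite connected graph of bounded degree. The model of Deffuant
et al.\ \cite{Model} has two parameters, $\mu\in(0,\frac12]$ and $\theta>0$.
Each vertex $x$ holds an opinion $\eta_t(x)$, and throughout this paper the
initial opinions are i.i.d.\ uniform on $[0,1]$. The edges carry independent
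unit rate Poisson processes, whose events we call \emph{meetings}. If two
neighbors with opinions $a$ and $b$ meet and $|a-b|\le\theta$, they
\emph{compromise}, i.e.\ their opinions become
\begin{equation}\label{dynamics}
 a'=(1-\mu)a+\mu b\quad\text{and}\quad b'=(1-\mu)b+\mu a.
\end{equation}
If $|a-b|>\theta$, the edge is \emph{blocked} and a meeting has no effect.
We adopt the terminology of \cite{HH} for the long-term behavior.

\begin{definition}
\begin{enumerate}[(i)]
\item There is \emph{no consensus} if some edge is \emph{finally blocked},
 i.e.\ blocked at all sufficiently large times.
\item There is \emph{weak consensus} if the difference of opinions along every
 edge tends to $0$.
\item There is \emph{strong consensus} if every opinion tends to $\frac12$.
\end{enumerate}
\end{definition}

On $\Z^d$ and on the $k$-regular tree $\T_k$, a.s.\ every edge is either
finally blocked or has a difference tending to $0$. This is La.\ 3.3 in
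\cite{HH}. Its proof only needs the expected loss of quadratic energy per edge
to be finite, which on $\T_k$ follows from (\ref{energy}) below. By ergodicity,
scenario (i) has probability $0$ or $1$. Since monotonicity in $\theta$ is not
known, we define the critical value as
$$\theta_{\rm c}(G)=\sup\{\theta>0:\ \text{there is a.s.\ no consensus}\},
\qquad \sup\emptyset=0.$$

On the basis of simulations, Fortunato \cite{Fortunato} proposed that the
threshold for complete consensus is $\frac12$ regardless of the network.
Lanchier \cite{Lanchier} proved $\theta_{\rm c}(\Z)=\frac12$, and
H\"aggstr\"om \cite{ShareDrink} found a second proof. H\"aggstr\"om and
Hirscher \cite{HH} showed $\theta_{\rm c}(\Z^d)\le\frac34$ by an energy
argument; a related bound for finite graphs is due to Lanchier and Li \cite{LL}.

Lower bounds have been harder to come by. The expected mechanism is simple: for
$\theta<\frac12$, an extremist whose neighbors stay close to $\frac12$ never
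compromises. But the neighbors have to stay there forever. On $\Z$, this is
guaranteed by the flat points of \cite{ShareDrink}, which work for any order of
the updates. On every other infinite quasi-transitive graph, a suitable order
of averaging steps can carry extreme values to any given vertex \cite{Water}.
For $\theta<\frac12$, strong consensus is ruled out in \cite{HH} on
supercritical percolation clusters with $p<1$. That proof uses that cutting off
a vertex has positive probability there, so it does not apply to a fixed graph.
To our knowledge, it has been open whether $\theta_{\rm c}(G)>0$ for even one
infinite transitive graph other than $\Z$.

In Section \ref{trees} we show that this is the case for $\T_k$ with $k$ large,
whatever the value of $\mu$, and locate $\theta_{\rm c}(\T_k)$ at $\frac12$ up
to a superpolynomially small error (Theorem \ref{main}). Section \ref{lattice}
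deals with the full lattice $\Z^d$. We do not prove that consensus fails there.
We show that for $\theta<\frac12$ it can at best be approached slowly (Theorem
\ref{slow}).

\section{Phase transition on regular trees}\label{trees}

\begin{theorem}\label{main}
Fix $\mu\in(0,\frac12]$ and $K\ge300$. For all sufficiently large $k$, the
Deffuant model on $\T_k$ behaves as follows.
\begin{enumerate}[(a)]
\item If $\frac12-k^{-300}\le\theta\le\frac12-k^{-K}$, then a.s.\ infinitely
 many individuals never compromise. In particular, there is no consensus.
\item If $\theta>\frac12$, there is a.s.\ weak consensus.
\end{enumerate}
Consequently, $\frac12-k^{-K}\le\theta_{\rm c}(\T_k)\le\frac12$.
\end{theorem}

The content of the theorem lies in part (a). Part (b) is a routine energy
argument, included for completeness.

Let us describe the proof of (a). Put $\epsilon=1-2\theta$. An extremist can
only be reached by a neighbor whose opinion deviates from the mean by order
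$\epsilon$. We first show that at a time $T$ of order $\log(1/\epsilon)$, the
expected deviation beyond this level is much smaller than $\epsilon$. We then
show that the same holds for its integral over all later times, away from an
exceptional set of very small density. This is not yet enough, since the
extremists we want to protect are so rare that the remaining deviations could
be concentrated on their neighbors. To exclude this, we bound the integrated
deviation at a vertex by its average over a large ball. On that scale the
extremists are evenly spread, so they receive no more than their share.

\subsection{Notation and two basic tools}

We center the opinions and change the time scale by setting
$\xi_t(x)=2\eta_{t/k}(x)-1$. The initial values are then uniform on $[-1,1]$,
each edge has meetings at rate $1/k$, and a meeting is a compromise if the
values differ by at most $1-\epsilon$. Whenever we refer to the state of a
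participant of a meeting, we mean its state just before. Let $(\F_t)$ be the
natural filtration and $o$ a fixed vertex. Constants $c,C\in(0,\infty)$ depend
only on $\mu$ and $K$, and $k$ is always assumed large in terms of these two.

A \emph{field} is a family $h=(h(x))_{x\in\T_k}$ of real random variables that
is an automorphism-equivariant function of the initial opinions and the Poisson
processes. We drop the argument $o$ inside expectations and probabilities. Let
$P$ be the transition operator of simple random walk,
$Ph(x)=\frac1k\sum_{y\sim x}h(y)$. Since any edge can be reversed by an
automorphism, $\E[h\,Ph']=\E[h'\,Ph]$. For $j\ge1$ we have
$P^j(x,y)\le\min\{1/k,\rho^j\}$, where $\rho=2\sqrt{k-1}/k\le2/\sqrt k$ is the
spectral radius of $\T_k$.

The first tool is well known, see \cite{LN} and \cite{BSV}.

\begin{lemma}\label{gap}
Every square integrable field satisfies $\var(Ph)\le\rho^2\var(h)$. In
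particular,
\begin{equation}\label{small}
 \E[h\,Ph]\le\big(\Prob(h\ne0)+\rho\big)\,\E h^2,
\end{equation}
and if $0\le h\le1$, $L>0$ and $L\ge2\,\E h$, then
\begin{equation}\label{cheb}
 \Prob(P^jh>L)\le4\rho^{2j}L^{-2}\,\E h.
\end{equation}
\end{lemma}

\begin{proof}
If $h$ is centered and $h(o)$ depends only on a finite ball, then
$\E(P^jh)^2=\sum_xP^{2j}(o,x)\,\E[h(o)h(x)]=O(\rho^{2j})$. Such fields are
dense among the centered ones and $P$ is self-adjoint, so the spectral theorem
gives the first claim. The other two follow by the inequalities of
Cauchy--Schwarz and Chebyshev.
\end{proof}

The second tool is the use of convex functions as energies, as in
\cite{ShareDrink} and \cite{HH}. For convex $\Phi$ and $a',b'$ as in
(\ref{dynamics}), let $D_\Phi(a,b)=\Phi(a)+\Phi(b)-\Phi(a')-\Phi(b')$ if
$|a-b|\le1-\epsilon$, and $D_\Phi(a,b)=0$ otherwise. Then $D_\Phi\ge0$, and for
$y\sim o$,
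\begin{equation}\label{energy}
 \frac{d}{dt}\,\E\Phi(\xi_t)=-\frac12\,\E D_\Phi\big(\xi_t(o),\xi_t(y)\big).
\end{equation}
Our main energy is almost linear. Set
$$\gamma=\tfrac1{256},\qquad q=1+\gamma,\qquad \En(t)=\E|\xi_t|^q,$$
and write $D$ for $D_\Phi$ with $\Phi(a)=|a|^q$. If $|b|\le|a|$ and $a\neq0$,
then $\Phi''\ge q(q-1)|a|^{q-2}$ between $a$ and $b$. Provided that
$|a-b|\le1-\epsilon$, this gives
\begin{equation}\label{Dq}
 D(a,b)\ge c\,(a-b)^2|a|^{q-2}\ge c\,\big(|a|^{q/2}-|b|^{q/2}\big)^2.
\end{equation}

\subsection{The initial stage}

Let $t\le k^{1/4}$, and let $N_t$ be the number of meetings of $o$ up to time
$t$, a Poisson variable with mean $t$. An edge is \emph{silent} if it has had
no meeting so far, which has probability $e^{-t/k}$. Given this event, the
opinions at its endpoints are independent, with a common symmetric law $\nu_t$.
Keeping only silent edges in (\ref{energy}), we get
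\begin{equation}\label{fresh}
 \frac{d}{dt}\,\E\Phi(\xi_t)\le-\frac14\iint D_\Phi\,d\nu_t\,d\nu_t.
\end{equation}
Moreover, for every function $0\le f\le1$,
\begin{equation}\label{compare}
 \tfrac12\,\E f(\xi_t)-e^{-k}\le\int f\,d\nu_t\le e^{t/k}\,\E f(\xi_t).
\end{equation}
The upper bound is clear. For the lower bound, average over the edges at $o$.
At least half of them are silent unless $N_t>k/2$, which has probability at
most $e^{-k}$.

\begin{lemma}\label{drift}
There is $c_1=c_1(\mu)>0$ such that for all $\epsilon\le c_1$, negative values
included, and $1\le t\le k^{1/4}$,
$$\En'(t)\le-c_1\Big(\En(t)-\Prob(|\xi_t|>1-\epsilon)-2e^{-k}\Big).$$
\end{lemma}

\begin{proof}
With probability at least $e^{-2}$, neither endpoint of a given edge has a
meeting before time $1$, and this is independent of their opinions. A
compromise between values of opposite signs strictly decreases the sum of their
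absolute values. Hence (\ref{energy}) yields $\E|\xi_t|\le\frac12-c_0$ for
$t\ge1$, with $c_0=c_0(\mu)>0$. Put $r=(1-c_0)/2$. By Markov's inequality,
$\Prob(|\xi_t|\le r)\ge c_0$, so $\nu_t([-r,r])\ge c_0/3$.

Assume $\epsilon\le c_0/2$, and take $0<a\le\min\{1,1-\epsilon\}$ and
$0\le b\le r$. If $a\le\frac12$, then $a+b\le1-\epsilon$ and (\ref{Dq}) gives
$D(a,-b)\ge ca^q$. If $a>\frac12$, then $c_0/2\le a-b\le1-\epsilon$ and
$D(a,b)\ge ca^q$. By the symmetry of $\nu_t$,
$$\iint D\,d\nu_t\,d\nu_t\ge c\int|a|^q\,\one_{\{|a|\le1-\epsilon\}}\,\nu_t(da).$$
Now apply (\ref{fresh}) and (\ref{compare}).
\end{proof}

Until part (a) of the theorem is proved, we assume
$2k^{-K}\le\epsilon\le2k^{-300}$. The key step in the next lemma is that the
density of extremists falls below $\epsilon$ by a power of $\epsilon$. In the
mean-field model, this effect was observed by Ben-Naim, Krapivsky and Redner
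\cite{BKR}.

\begin{lemma}\label{early}
There is $A=A(\mu)$ such that $\En(T)\le4\epsilon^{1+2\gamma}$ for
$T=A\log(1/\epsilon)$.
\end{lemma}

\begin{proof}
Let $t\le t_1:=\frac14\log(1/\epsilon)$. We first show that opinions are not
yet concentrated at $0$. Except on an event of probability at most $t^2/k$, no
edge at $o$ has two meetings by time $t$. Condition on such a pattern of
meetings at $o$. Then the opinions that $o$ encounters are independent of
$\xi_0(o)$. Given these opinions, $\xi_t(o)$ equals one of $2^{N_t}$ affine
functions of $\xi_0(o)$, according to which of the meetings are compromises,
and each of these functions has slope at least $2^{-N_t}$. Therefore
$$\Prob(|\xi_t|<\epsilon)\le\epsilon\,\E4^{N_t}+t^2/k
 =\epsilon e^{3t}+t^2/k\le\epsilon^{1/4}+t^2/k.$$
From $\E\xi_t^2\le\frac13$ we get $\Prob(|\xi_t|>0.9)\le0.42$. By
(\ref{compare}) and symmetry, $\nu_t([\epsilon,0.9])\ge\frac14$.

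Consider the convex function $\psi(a)=(|a|-1+2\epsilon)_+$, for which
$\E\psi(\xi_0)=2\epsilon^2$. Opinions $a\in[1-2\epsilon,1]$ and
$b\in[\epsilon,0.9]$ compromise, and both end up in $[0,1-\mu/10]$, where
$\psi$ vanishes. So $D_\psi(a,b)=\psi(a)$, and likewise for the reflected pair.
Now (\ref{fresh}) and (\ref{compare}) give
$$\frac{d}{dt}\,\E\psi(\xi_t)\le-\frac1{32}\big(\E\psi(\xi_t)-2e^{-k}\big)
 \quad\text{for }t\le t_1.$$
As $\E\psi(\xi_t)$ is non-increasing, we find for all $t\ge t_1$ that
$$\Prob(|\xi_t|>1-\epsilon)\le\epsilon^{-1}\,\E\psi(\xi_{t_1})
 \le2\epsilon^{1+1/128}+2e^{-k}/\epsilon\le3\epsilon^{1+2\gamma}.$$
Take $A=\frac14+2/c_1$, so that $T=O(\log k)$. Integrating Lemma \ref{drift}
over $[t_1,T]$ gives $\En(T)\le\epsilon^2+3\epsilon^{1+2\gamma}+2e^{-k}$.
\end{proof}

Set $s=\epsilon/4$ and call $\phi_t(x)=(|\xi_t(x)|-s)_+$ the \emph{excess} at
$x$. Since $(|a|-s)_+\le s^{-\gamma}|a|^q$, the lemma implies
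\begin{equation}\label{phiT}
 \E\phi_T\le C\epsilon^{1+\gamma}.
\end{equation}

\subsection{Control of all later times}

Silent edges eventually become rare, so from time $T$ on we rely on Lemma
\ref{gap} instead. We fix the constants
\begin{gather*}
 B=\lceil K(A+1)\rceil+1,\qquad n=2B+2,\qquad M=4(n+B+1),\\
 \delta=2^{-M}\mu^2/12,\qquad \ell=1-3\delta/\mu,
\end{gather*}
none of which depends on $k$, and put $\kappa=k^{-1/4}$. Note that
$\epsilon<\delta$.

\begin{definition}
A vertex is \emph{central} at time $t$ if $|\xi_t(x)|\le\delta$, and
\emph{outlying} otherwise. For $t\ge T$, we say that by time $t$ the vertex $x$
has been
\begin{enumerate}[(i)]
\item \emph{crowded}, if at some time in $[T,t]$ more than $\kappa k$ of its
 neighbors were outlying;
\item \emph{radicalized}, if $|\xi_{t'}(x)|\le2\delta$ and
 $|\xi_{t''}(x)|>\ell$ for some $T\le t'<t''\le t$.
\end{enumerate}
Let $S^0_t$ be the set of vertices with one of these properties. Let $S_t$ be
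the smallest superset of $S^0_t$ containing every vertex that has more than
$\kappa k$ neighbors in $S_t$; we use the right-continuous version of this
increasing family. Vertices in $S_t$ are called \emph{spoiled}. An unspoiled
vertex is a \emph{holdout} if $|\xi(x)|>2\delta$ throughout $[T,t]$, and
\emph{regular} otherwise.
\end{definition}

A holdout can become regular or spoiled, a regular vertex can become spoiled,
and there are no other transitions. A regular vertex has $|\xi_t(x)|\le\ell$,
and $\ell+\delta\le1-\epsilon$. Hence:
\begin{equation}\label{open}
 \parbox{0.85\textwidth}{A regular vertex has at least $(1-2\kappa)k$ neighbors
 that are central and regular, and none of the edges to these is blocked.}
\end{equation}
We will keep track of the excess at regular vertices only, so let
$$g_t(x)=\phi_t(x)\,\one_{\{x\text{ is regular at time }t\}},\qquad
 H(x)=\int_T^\infty g_t(x)\,dt.$$

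\begin{lemma}\label{budget}
$\E H\le C\epsilon^{1+\gamma}$.
\end{lemma}

\begin{proof}
For $t\ge T$, let $G_t(x)=\big(|\xi_t(x)|^{q/2}-(s/2)^{q/2}\big)_+$ if $x$ is
regular, and $G_t(x)=0$ otherwise. If $o$ is regular and $y$ is a neighbor as
in (\ref{open}), then by (\ref{Dq})
$$D\big(\xi_t(o),\xi_t(y)\big)\ge c\,\big(G_t(o)-G_t(y)\big)^2
 \ge c\,\big(G_t(o)^2-2G_t(o)G_t(y)\big).$$
Averaging (\ref{energy}) over the neighbors, we obtain
$$-\En'(t)\ge c\,\big((1-2\kappa)\,\E G_t^2-2\,\E[G_t\,PG_t]\big).$$
We have $\Prob(G_t\ne0)\le(s/2)^{-q}\En(T)\le C\epsilon^\gamma$, so by
(\ref{small}) the right-hand side is at least $\frac c2\,\E G_t^2$. Thus
$\int_T^\infty\E G_t^2\,dt\le C\,\En(T)$. It remains to note that
$g_t\le Cs^{-\gamma}G_t^2$.
\end{proof}

Holdouts feed excess into the regular vertices. Let $J(x)=0$ if $x$ is not a
holdout at time $T$. Otherwise let $J(x)$ be one plus the number of compromises
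that $x$, while being a holdout, makes with regular neighbors.

\begin{lemma}\label{sources}
$\E[J(x)\,|\,\F_T]\le C\phi_T(x)$.
\end{lemma}

\begin{proof}
Fix $m$ with $(1-\mu)^m\le\delta$. Right after a compromise with a regular
neighbor, $|\xi(x)|\le1-\mu+\mu\ell=1-3\delta$. If $x$ meets central neighbors
the next $m$ times, all these meetings are compromises, and each of them
multiplies $(|\xi(x)|-\delta)_+$ by at most $1-\mu$. Then $x$ is no longer a
holdout. As long as $x$ is unspoiled, each meeting is with an outlying neighbor
with conditional probability at most $\kappa$. So after any of the compromises
counted by $J(x)$, with conditional probability at least $1-m\kappa\ge\frac12$
at most $m$ more will follow. This gives $\E[J(x)\,|\,\F_T]\le2m+3$. Finally,
$\phi_T(x)\ge\delta$ if $x$ is a holdout at time $T$.
\end{proof}

For later use, we list how $g_t(x)$ can change as long as no neighbor of $x$ is
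spoiled.
\begin{enumerate}[(G1)]
\item If $x$ is regular and compromises with a regular neighbor $y$, the
 increment is at most $\mu(g(y)-g(x))$, by convexity.
\item If $x$ is regular and compromises with a holdout, or if $x$ turns from a
 holdout into a regular vertex, the increment is at most $1$. This happens at
 most $J(x)+kPJ(x)$ times.
\item If $x$ becomes spoiled, $g(x)$ drops to $0$.
\end{enumerate}

The next two lemmas show that hardly any vertex is ever spoiled.

\begin{lemma}\label{radical}
The probability that $o$ is radicalized without having been crowded before is
at most $Ck^{-M/4}$.
\end{lemma}

\begin{proof}
Suppose this happens. Consider the meetings of $o$ from the last moment at
which $|\xi(o)|\le1-\mu/2$ up to and including the one that radicalizes it.
Before each of them $|\xi(o)|\le\ell$, so a central partner would cause a
compromise and leave $|\xi(o)|\le1-\mu+\mu\delta\le1-\mu/2$. Hence all the
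partners are outlying.

Number these meetings backwards as $0,1,\dots,N-1$. Let $w_j$ be the value of
$1-|\xi(o)|$ right after meeting $j$, and $w_N$ its value before meeting $N-1$.
Then $w_0<3\delta/\mu$, $w_{j+1}\le2w_j$ and $w_N\ge\mu/2$. By the choice of
$\delta$ it follows that $N>M$ and $w_M<\mu/4$. So for some $j\ge M$, meeting
$j$ changes $\xi(o)$ by at least $2^{-j}\mu/8$, and the following $j$ meetings
of $o$ are with outlying partners.

By (\ref{energy}) with $\Phi(a)=a^2$, the sum of the squares of all jumps of
$\xi(o)$ has expectation at most $\frac13$. The expected number of jumps of
size at least $2^{-j}\mu/8$ is therefore at most $C4^j$. After each of them,
the conditional probability that the next $j$ partners are outlying while $o$
has not been crowded is at most $\kappa^j$. Summing up gives
$\sum_{j\ge M}C(4\kappa)^j\le Ck^{-M/4}$.
\end{proof}

\begin{lemma}\label{spoiled}
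$\Prob(o\text{ is ever spoiled})\le Ck^{-M/4}$.
\end{lemma}

\begin{proof}
Let $f(t)=\Prob(o\in S^0_t)$. This function is continuous on $[T,\infty)$,
since $o$ can only enter $S^0_t$ at a meeting of itself or of a neighbor. Put
$L_j=100^{-j}\delta\kappa$ for $1\le j\le M$. The proof has four steps.

\medskip\noindent
(i) \emph{If $f(t)<1/k$, then $\Prob(o\in S_t)\le2f(t)$.}
Start from $S^0_t$ and let $S^{i+1}_t$ consist of $S^0_t$ and all vertices with
more than $\kappa k$ neighbors in $S^i_t$. If $p_i=\Prob(o\in S^i_t)\le2f(t)$,
then (\ref{cheb}) gives $p_{i+1}\le f(t)+16k^{-1/2}p_i\le2f(t)$. Now let
$i\to\infty$. By continuity of $f$, the bound carries over to the
right-continuous version.

\medskip\noindent
(ii) \emph{The event $Q=\{P^j\phi_T(o)\le\delta L_M\text{ for }1\le j\le M\}$
has probability at least $1-e^{-c\sqrt k}$.}
Split $P^j\phi_T(o)$ into the contributions of $o$ and of the $k$ branches at
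$o$, each of which lies in $[0,1/k]$. Condition on which edges at $o$ are
silent at time $T$. With probability at least $1-e^{-\sqrt k}$, all but at most
$\sqrt k$ are. The branches behind silent edges contribute independently, each
with mean at most $e^{T/k}\,\E\phi_T/k$. Since $\delta L_M=ck^{-1/4}$, the
claim follows from (\ref{phiT}) and Hoeffding's inequality.

Outlying vertices have excess at least $\delta/2$. So on $Q$, the vertex $o$ is
not crowded at time $T$, which shows $f(T)\le e^{-c\sqrt k}$.

\medskip\noindent
(iii) Define $h_t(x)=1$ if $x$ is a holdout and $h_t(x)=g_t(x)$ otherwise, and
set $Y_j(t)=P^jh_t(o)$. For $1\le j<M$, let $\sigma_j$ be the first time
$t\ge T$ at which $Y_{j+1}(t)$ or $P^{j+1}\one_{S_t}(o)$ exceeds $L_{j+1}$.
\emph{We claim that the event $R_j$, that $Q$ occurs and $Y_j$ exceeds $L_j$ at
some time up to $\sigma_j$, has probability at most $e^{-c\sqrt k}$.}

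Since $h_T\le\phi_T/\delta$, on $Q$ we have $Y_j(T)\le L_M$, and the holdouts
never contribute more than $L_M$ to $Y_j$. As the tree is bipartite, at most
one participant of a meeting has positive weight $p(x)=P^j(o,x)$. The value
$h(x)$ can only increase when $x$ is regular and compromises with some $y$, and
at such a compromise its increment is at most $\mu(\phi(y)-g(x))$. Recall that
$kp(x)\le1$, and that $e^{\alpha-\beta}-1\le2\alpha-\beta/2$ for
$\alpha,\beta\in[0,1]$. By (\ref{open}), at least half of the edges at a
regular vertex are unblocked. So the drift of $e^{kY_j}$ is at most
$$k\mu\,e^{kY_j}\big(2P^{j+1}\phi_t(o)-\tfrac14P^jg_t(o)\big).$$
We have $\phi_t\le h_t+\one_{S_t}$. On $Q$ and before $\sigma_j$, the bracket
is thus at most $4L_{j+1}-\frac14(Y_j-L_M)$, which is negative if
$Y_j\ge L_j/4$. Upward jumps of $Y_j$ are at most $1/k$. By optional stopping,
after each upcrossing of $[L_j/4,L_j/2]$ the conditional probability that $Y_j$
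exceeds $L_j$ by time $\sigma_j$, without first returning below $L_j/4$, is at
most $e^{1-kL_j/2}$.

To count upcrossings, note that $h(x)$ decreases by at most $g(x)$ at a meeting
in which $x$ is regular, and otherwise only at its at most two changes of
status. By Lemma \ref{budget}, its expected downward variation is at most
$\E H+2\le3$, so its expected upward variation is at most $4$. The same then
holds for $Y_j$. The expected number of upcrossings is hence at most $16/L_j$,
and the claim follows from $kL_j\ge ck^{3/4}$.

\medskip\noindent
(iv) Fix $t\ge T$ with $f(t)\le k^{-2}$, and let
$h^*=\sup_{T\le t'\le t}h_{t'}$. By step (i), (G1)--(G3), (\ref{phiT}) and
Lemmas \ref{budget} and \ref{sources},
$$\E h^*\le k\,\Prob(o\in S_t)+\E\phi_T+\E H+(k+1)\,\E J\le3/k.$$
Suppose that $Q$ occurs, that none of the $R_j$ does, and that
\begin{equation}\label{good}
 P^Mh^*(o)\le L_M,\qquad P^j\one_{S_t}(o)\le L_M\quad\text{for }1\le j\le M.
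\end{equation}
Then $Y_M\le L_M$ on $[T,t]$, and by downward induction $Y_j\le L_j$ on $[T,t]$
for all $j$. The fraction of outlying neighbors of $o$ thus stays below
$2L_1/\delta+L_M<\kappa$, so $o$ has not been crowded. Bounding the probability
that (\ref{good}) fails by (\ref{cheb}) and adding Lemma \ref{radical}, we
arrive at
$$f(t)\le Ck^{-M/4}+Me^{-c\sqrt k}+Ck^{1/2-M}+Ck^{-1/2}f(t).$$
Hence $f(t)\le k^{-2}$ implies $f(t)\le Ck^{-M/4}<k^{-2}$. As $f$ is continuous
and $f(T)<k^{-2}$, this bound holds for all $t$, and step (i) finishes the
proof.
\end{proof}

\subsection{Survival of extremists}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $Z$ be the set of vertices $z$ that have $\xi_0(z)>1-\epsilon/2$ and no
meeting up to time $T$. It is $\F_T$-measurable and has density
$$\zeta=\Prob(o\in Z)=\tfrac14\,\epsilon^{1+A}\ge k^{-B}.$$
We show that most members of $Z$ never compromise.

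First, $Z$ is evenly spread. Call $x$ \emph{overfull} if
$P^n\one_Z(x)>2\zeta$. The vertices in the support of $P^n(x,\cdot)$ are
pairwise non-adjacent, so they belong to $Z$ independently. Since
$\sum_yP^n(x,y)^2\le\rho^{2n}$, Hoeffding's inequality gives
$$\Prob(x\text{ is overfull})\le\exp(-2\zeta^2\rho^{-2n})\le e^{-k}.$$
Together with Lemma \ref{spoiled}, this shows that some vertex within distance
$n$ of $o$ is overfull or ever spoiled with probability at most
\begin{equation}\label{exception}
 2k^n\big(e^{-k}+Ck^{-M/4}\big)\le C\zeta/k.
\end{equation}
Let $Z'$ consist of those members of $Z$ that have no overfull vertex within
distance $n$. Then $P^n\one_{Z'}\le2\zeta$ everywhere.

Next, condition on $\F_T$ and suppose $o\in Z'$. Let $\tau$ be the first time
from $T$ on at which $o$ compromises or a vertex within distance $n$ of $o$ is
spoiled. Put
$$U(x)=\E\Big[\int_T^\tau g_t(x)\,dt\,\Big|\,\F_T\Big],\qquad
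 \bar H(x)=\E[H(x)\,|\,\F_T],\qquad
 \phi^\circ(x)=\phi_T(x)\one_{\{x\ne o\}},$$
so that $U\le\bar H<\infty$. For $x$ within distance $n-1$ of $o$, add up the
expected increments (G1)--(G3) of the non-negative process
$g_t(x)\one_{\{t<\tau\}}$. Before time $\tau$, the vertex $o$ is a holdout that
does not compromise, so it contributes nothing to (G2). Using (\ref{open}) and
Lemma \ref{sources}, we get
$$0\le\mu\,PU(x)-\tfrac\mu2\,U(x)+C\big(\phi^\circ(x)+kP\phi^\circ(x)\big).$$
In other words, $U\le2PU+Ck(\phi^\circ+P\phi^\circ)$ on this ball. Iteration
yields
\begin{equation}\label{spread}
 PU(o)\le2^{n-1}P^n\bar H(o)+Ck\sum_{j=1}^nP^j\phi^\circ(o).
\end{equation}

Let $W$ be the event that $o$ compromises and no vertex within distance $n$ of
it was spoiled before its first compromise. The partner in this compromise has
an opinion above $\epsilon/2=2s$. So it is either a holdout, and then was one at
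time $T$, or it is regular with $g>s$. The expected number of meetings of the
second kind up to time $\tau$ is at most $PU(o)/s$. Hence, on $\{o\in Z'\}$,
\begin{equation}\label{kill}
 \Prob(W\,|\,\F_T)\le\frac k\delta\,P\phi^\circ(o)+\frac{PU(o)}s
 \le\frac C\epsilon\Big(P^n\bar H(o)+k\sum_{j=1}^nP^j\phi^\circ(o)\Big).
\end{equation}

It remains to integrate this over $\{o\in Z'\}$. For the first term, the
symmetry of $P$ and Lemma \ref{budget} give
$$\E[\one_{Z'}\,P^n\bar H]=\E[\bar H\,P^n\one_{Z'}]\le2\zeta\,\E H
 \le C\zeta\epsilon^{1+\gamma}.$$
For the other terms, take $x\ne o$. Given $o\in Z$, the branch at $o$
containing $x$ has evolved in isolation up to time $T$. So it has the same law
as under the sole condition that its edge to $o$ is silent, and by (\ref{phiT})
$$\E[\one_{\{o\in Z\}}\,\phi_T(x)]\le\zeta\,e^{T/k}\,\E\phi_T
 \le C\zeta\epsilon^{1+\gamma}.$$
Combining these bounds with (\ref{exception}) and (\ref{kill}), we conclude
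that
$$\Prob(o\text{ ever compromises}\,|\,o\in Z)\le C/k+Ck\epsilon^\gamma
 \le Ck^{1-300/256}.$$
This is less than $1$ for large $k$. By ergodicity, a.s.\ infinitely many
vertices never compromise. The differences along their edges cannot tend to
$0$, so these edges are finally blocked.

\medskip\noindent
(b) Now $\epsilon<0$, so $\Prob(|\xi_t|>1-\epsilon)=0$. Lemma \ref{drift} and
the monotonicity of $\En$ give $\En(t)\le\frac1{100}$ for all $t\ge k^{1/4}$.
A blocked edge has an endpoint with $|\xi_t|>\frac12$. At such times a given
edge is therefore blocked with probability at most $8\En(t)\le0.08$.

Suppose that there are a.s.\ finally blocked edges. Both endpoints of a blocked
edge have $|\xi_t|>|\epsilon|$, and every vertex is connected to an endpoint of
a finally blocked edge by edges whose differences tend to $0$. Hence
$\liminf_t|\xi_t(x)|\ge|\epsilon|$ for all $x$. It follows that neighbors
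eventually have the same sign unless their edge is finally blocked, so
$$\liminf_{t\to\infty}\E[\sgn\xi_t\cdot P\sgn\xi_t]\ge1-2\cdot0.08.$$
But $\sgn\xi_t$ is a centered field, and Lemma \ref{gap} bounds this
expectation by $\rho$, a contradiction.
\end{proof}

\begin{remark}
No attempt was made to optimize the exponent $300$, but both restrictions in
part (a) are needed in our proof. The upper bound on $\epsilon$ makes the
holdouts sparse compared to the degree, which pays for the factor $k$ in
(\ref{spread}). The lower bound makes $Z$ denser than the set of spoiled
vertices. The theorem says nothing about the remaining values of
$\theta<\frac12$. In particular, it does not show that $\theta_{\rm c}(\T_k)$
is exactly $\frac12$.
\end{remark}

\section{Slow consensus or none on the full lattice}\label{lattice}

Lemma \ref{gap} has no useful counterpart on $\Z^d$, where the spectral radius
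is $1$. A different argument still shows that extremists obstruct consensus in
a weaker sense, now in the whole range $\theta<\frac12$. We return to the
original scales of opinions and time, and for $\delta>0$ define the settling
time
$$\tau_\delta(x)=\sup\{t\ge0:\ |\eta_t(x)-\tfrac12|>\delta\}.$$
Strong consensus means that all these times are finite.

\begin{theorem}\label{slow}
Consider the Deffuant model on $\Z^d$, with arbitrary $d$ and $\mu$. If
$\theta<\frac12$ and $0<\delta<\frac12-\theta$, then
$\E[\tau_\delta(\mathbf 0)^d]=\infty$.
\end{theorem}

\begin{proof}
Suppose the moment is finite. As in the percolation argument of \cite{HH}, we
will plant an extremist by a local modification. The moment assumption takes
the place of the closed edges, by keeping the effect of the modification under
control.

Let $I=[\frac12-\delta,\frac12+\delta]$. For a finite set $\Lambda$, let
$\Lambda_t$ be the finite set of vertices that can be reached from $\Lambda$
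along edges with meetings at increasing times in $[0,t]$. Counting paths gives
a constant $v$ such that a.s., for every finite $\Lambda$, all but finitely
many $x$ enter $\Lambda_t$ after time $|x|/v$. By our assumption and the
Borel--Cantelli lemma, all $\tau_\delta(x)$ are finite and all but finitely many
are smaller than $|x|/v$. So almost every realization $\omega$ has the
following property.
\begin{enumerate}
\item[($*$)] For every finite $\Lambda$ there is an integer time after which
 all opinions in $\Lambda_t$ lie in $I$, and every vertex joining $\Lambda_t$
 has its opinion in $I$ just before it joins.
\end{enumerate}
We may also assume that no finite linear combination of initial opinions with
coefficients in $\Z[\mu]$ equals $\theta$. Fix such an $\omega$. The sets
$\Lambda_t$ below always refer to $\omega$.

Let $T$ be the time given by ($*$) for $\Lambda=\{\mathbf 0\}$. Let
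$\mathcal D$ be the smallest set of meetings that contains those of $\mathbf 0$
up to time $T$ and, with any meeting, all earlier meetings of its two
participants. This set is a.s.\ finite. Let $\Gamma$ consist of $\mathbf 0$ and
all vertices involved in $\mathcal D$. We define a realization $\omega'$ as
follows. Delete the meetings in $\mathcal D$, let each vertex of
$\Gamma\setminus\{\mathbf 0\}$ start with the opinion it held in $\omega$ right
after its last meeting in $\mathcal D$, and let $\mathbf 0$ start with opinion
$1$.

At every vertex, the deleted meetings precede all others. The remaining
meetings up to time $T$ therefore have the same outcome as in $\omega$, and at
time $T$ the two configurations differ only at $\mathbf 0$. Now use induction
over the later meetings involving $\{\mathbf 0\}_t$. By ($*$), the convexity of
$I$ and $1-(\frac12+\delta)>\theta$, we see that in $\omega'$ the origin never
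compromises, the other opinions in $\{\mathbf 0\}_t$ stay in $I$, and the
opinions outside $\{\mathbf 0\}_t$ agree with those in $\omega$.

This behavior is stable under small perturbations. Let $T'\ge T$ be a time as
in ($*$) for $\Lambda=\Gamma$. By the \emph{local data} we mean the initial
opinions in $\Gamma$ and the meetings in $[0,T]$ on edges within $\Gamma$.
Change these opinions and meeting times in $\omega'$ by less than $\alpha$. Up
to time $T'$ only finitely many meetings involve $\Gamma_t$, and in none of
them is the difference of opinions in $\omega'$ exactly $\theta$. So for small
$\alpha$, they keep their order and the same ones are compromises. Up to time
$T'$, the opinions are then changed by less than $\alpha$, and only within
$\Gamma_t$. If moreover $2\alpha<\frac12-\theta-\delta$, the above induction
applies from time $T'$ on, with $\Gamma_t$ in place of $\{\mathbf 0\}_t$ and
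$I$ enlarged by $\alpha$ on both sides. Thus the origin keeps an opinion
outside $I$ forever.

We have shown that for almost every $\omega$ there is a pair $(\Gamma,T)$ such
that resampling the local data leads to $\tau_\delta(\mathbf 0)=\infty$ with
positive probability. There are only countably many pairs, so one of them works
for a set of $\omega$ of positive probability. Resampling preserves the law of
the process, so $\Prob(\tau_\delta(\mathbf 0)=\infty)>0$. This contradicts our
assumption.
\end{proof}

\begin{remark}
Theorem \ref{slow} does not exclude strong consensus with heavy-tailed settling
times. Whether $\theta_{\rm c}(\Z^d)>0$ for $d\ge2$ remains open.
\end{remark}

\end{document}
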